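\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\FSQ}{\mathrm{FSQ}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Lie}{\mathfrak{Lie}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\orho}{\ol{\rho}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Ll}{\mathbb{L}}

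\begin{document}

\title{Group theoretical independence of $\ell$-adic Galois representations\\ and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parindent0em
\parskip1em
\maketitle

\begin{abstract}
Let $X$ be a separated scheme of finite type over a finitely generated field $K$ of characteristic zero, and let $\rho_\ell$ be the representation of $\Gal(K)$ on $H^q(X_{\ol K},\Qq_\ell)$. For smooth projective $X$, Petersen proved that the $\rho_\ell$ become group theoretically independent over $k_{\ab}F$ for some number field $k$ and some finite extension $F/K$, and that CM abelian varieties rule out $k=\Qq$. We remove the hypothesis on $X$ and show that complex multiplication is essentially the only obstruction. There is one CM abelian variety $B$ such that independence holds over $F(B_{\tor})$ for a set of primes of density one, and over an abelian extension of $F(B_{\tor})$ of finite exponent for all primes. On the set of density one, $k$ can be taken totally real or CM. If $X$ is smooth and projective with $q$-th Betti number at most $2g+1$, then the degree of this field divides $2^gg!$, and this bound is optimal.
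\end{abstract}

\section*{Introduction}

Let $(\rho_\ell:G\to G_\ell)_{\ell\in\Ll'}$ be a family of continuous homomorphisms of profinite groups, indexed by a set $\Ll'$ of primes. It is called {\em independent} if $G$ maps onto $\prod_\ell\rho_\ell(G)$. It is called {\em group theoretically independent} if no finite simple group is a quotient of $\rho_\ell(G)$ for two different $\ell\in\Ll'$. The second property implies the first (cf. \cite[Lemme 2]{Se13}). The following is known.

{\em Let $K$ be a finitely generated field of characteristic zero, $X/K$ a separated scheme of finite type, and $\rho_\ell$ the representation of $\Gal(K)$ on $H^q(X_{\ol K},\Qq_\ell)$. For a suitable finite extension $F/K$ the family $(\rho_\ell)_{\ell\in\Ll}$ becomes
\begin{itemize}
\item[(K1)] independent over $F$ (Serre \cite{Se13}, Gajda and Petersen \cite{GP});
\item[(K2)] group theoretically independent over $\ol\Qq F$ (B\"ockle, Gajda and Petersen \cite{BGP}, Cadoret and Tamagawa \cite{CT});
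\item[(K3)] group theoretically independent over $k_{\ab}F$ and over $k_{\ab}^\dagger F$ for some finite Galois extension $k/\Qq$, provided that $X$ is smooth and projective (Petersen \cite{Pe}).
\end{itemize}}

The field $k$ in the proof of (K3) contains a field of definition of a specialization of $X$. In general it is neither totally real nor CM, and its degree is not bounded in terms of the Betti numbers. Petersen also showed that one cannot take $k=\Qq$ when $X$ is a CM abelian variety, so the cyclotomic characters are not the only obstruction to group theoretical independence. This suggests the next question.

{\em Are CM abelian varieties the only obstruction? In particular, can $k$ be chosen totally real or CM, and of degree bounded in terms of the Betti number alone?}

We show that the answer is ``yes'' outside a set of primes of density zero, and that the defect at the remaining primes is bounded.

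\begin{mthm}
(cf. Theorem \ref{final}) Let $K$ be a finitely generated field of characteristic zero, $X/K$ a separated scheme of finite type and $q\in\Nn$. Let $\rho_\ell$ be the representation of $\Gal(K)$ on $H^q(X_{\ol K},\Qq_\ell)$ for all $\ell$, or on $H^q_c(X_{\ol K},\Qq_\ell)$ for all $\ell$. There exist a finite Galois extension $F/K$, a CM abelian variety $B$ over a number field contained in $F$, a finite Galois extension $k/\Qq$ which is totally real or CM, and a set $\Ll_0$ of primes of density one, with the following properties.
\begin{enumerate}
\item[(a)] The families $(\rho_\ell|\Gal(F(B_{\tor})))_{\ell\in\Ll_0}$ and $(\rho_\ell|\Gal(k_{\ab}F))_{\ell\in\Ll_0}$ are group theoretically independent.
\item[(b)] There are an abelian extension $\Omega/F(B_{\tor})$ of finite exponent and a finite Galois extension $k_1/\Qq$ with $\Omega\subset (k_1)_{\ab}F$ such that the whole family $(\rho_\ell)_{\ell\in\Ll}$ is group theoretically independent over each of the fields $\Omega$, $(k_1)_{\ab}F$ and $(k_1)_{\ab}^\dagger F$.
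\item[(c)] If $X$ is smooth and projective with $q$-th Betti number $n$, then $[k:\Qq]$ divides $2^gg!$, where $g=\lfloor n/2\rfloor$. Moreover $\dim B$ and the exponent in (b) are bounded in terms of $n$.
\end{enumerate}
\end{mthm}

Part (b) contains (K3), extends it to all $X$ and lowers the field. The bound $2^gg!$ does not depend on $K$, and it is optimal for every $g$ (cf. Appendix \ref{app}). The field $k$ is an intersection of splitting fields of Frobenius polynomials with one further number field. This gives a checkable condition under which the roots of unity suffice in (a) (cf. Corollary \ref{cyc}). We do not prove that one can always take $\Ll_0=\Ll$; see Remark \ref{open}.

The problem is to locate the abelian extension cut out by the maximal quotient of order prime to $\ell$ of the image of $\rho_\ell$. One part of this quotient is detected by algebraic characters of the monodromy group. That part can be handled by a method of Serre \cite{Se72}, and its $\ell$-adic counterpart is described by B\"ockle and Hui \cite{BH}. The other part comes from the fundamental group of the derived group, as the spinor norm does for an orthogonal group, and it is the main difficulty. Cadoret and Moonen \cite{CM} control both parts through the reciprocity law of a Shimura variety, for K3 surfaces and for abelian varieties satisfying the Mumford--Tate conjecture. The general expectation that such data descend to a CM field is discussed by Patrikis \cite{Pa}. Our proof uses neither a moduli space nor an unproved conjecture.

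It has three parts. (1) From \cite{Pe} we take a group theoretical criterion and a specialization argument, and as in \cite{Pe} we use the reductive envelopes of Serre, Wintenberger \cite{Wi} and Hui \cite{Hu15}, \cite{Hu23}. (2) The new step is Proposition \ref{kummer}. A character of order $m$ of the above quotient is an $m$-th power residue symbol. If the same symbol occurs for a set of primes of positive upper density, then its argument is a product of Frobenius eigenvalues, up to $m$-th powers in a controlled field. It therefore inherits the symmetries of Weil numbers. The idea of combining Kummer theory with the Chebotarev theorem in this way goes back, for one-dimensional systems, to Corrales-Rodrig\'a\~nez and Schoof \cite{CS} and to Khare \cite{Kh}. (3) Class field theory and the theorem of Shimura and Taniyama turn these symmetries into inclusions of fields.

\begin{center}{\bf Notation}\end{center}

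We write $\Ll$ for the set of all primes. Density means natural density. Number fields are subfields of $\ol\Qq\subset\mathbb C$, and $c$ is complex conjugation. We fix an embedding of $\ol\Qq$ into $\ol K$. For a field $K$ we let $\Gal(K)$ be its absolute Galois group and $K_{\ab}$ its maximal abelian extension. For a number field $k$, the field $k_{\ab}^\dagger$ is the compositum over all $\ell$ of the abelian extensions of $k$ that are unramified outside $\ell$ and of degree prime to $\ell$. CM abelian varieties need not be simple.

If $\lambda$ is a prime of the ring $\ol\Zz$ of algebraic integers above $\ell$, we identify $\ol\Zz/\lambda$ with $\ol\Ff_\ell$. A {\em Frobenius at $\lambda$} is any $\phi\in\Gal(\Qq)$ with $\phi(z)\equiv z^\ell \bmod\lambda$ for all $z\in\ol\Zz$. Group rings act on multiplicative groups from the left: for $a=\sum a_\sigma\sigma$ we put $a(x)=\prod\sigma(x)^{a_\sigma}$.

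For a profinite group $\Gamma$ and a prime $\ell$ given by the context, $\Gamma^+$ is the closed subgroup generated by the $\ell$-Sylow subgroups. We let $\FSQ(\Gamma)$ be the class of finite simple quotients of $\Gamma$, and $\Lie_\ell$ the class of finite simple groups of Lie type in characteristic $\ell$.

For a continuous representation $\rho:\Gal(K)\to\GL_n(\Qq_\ell)$ let $\orho$ be its semisimplified reduction. The image of $\rho$ is an extension of the image of $\orho$ by a pro-$\ell$ group. We define $K_\rho$ to be the fixed field of $\orho^{-1}(\orho(\Gal(K))^+)$. It is the largest Galois extension of $K$ of degree prime to $\ell$ in the fixed field of $\ker(\rho)$, or equivalently of $\ker(\orho)$.

\section{Preliminaries on finite and algebraic groups}

This section recalls some group theory and isolates the criterion by which we prove independence. The first statement is a consequence of the work of Larsen and Pink \cite{LP}.

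\begin{thm}\label{lp} (cf. \cite[Section 3]{BGP}, \cite[Thm. 1.3]{Pe})
For every $n$ there is a constant $J(n)\ge5$ with the following property. If $\Gamma$ is a subgroup of $\GL_n(\Ff_\ell)$, then $\Gamma/\Gamma^+$ has an abelian normal subgroup of index at most $J(n)$. If $\ell>J(n)$ and $\Gamma$ acts semisimply, then $\Gamma^+$ is an extension of a product of groups in $\Lie_\ell$ by an abelian group of order prime to $\ell$. In that case $\FSQ(\Gamma^+)\subset\Lie_\ell$.
\end{thm}

For $\ell\ge5$ the groups in $\Lie_\ell$ are non-abelian of order divisible by $\ell$, and the classes $\Lie_\ell$ are pairwise disjoint (cf. \cite[Thm. 5]{Se13}).

\begin{prop}\label{red}
Let $\ell\ge5$, let $\ul G\subset\GL_{n,\Ff_\ell}$ be connected and reductive, and put $A=\ul G(\Ff_\ell)/\ul G(\Ff_\ell)^+$.
\begin{enumerate}
\item[(a)] The group $A$ is abelian of order prime to $\ell$, and $\FSQ(\ul G(\Ff_\ell)^+)\subset\Lie_\ell$.
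\item[(b)] The image of $\ul G^{\der}(\Ff_\ell)$ in $A$ has order at most $2^{n-1}$. It is trivial if $\ul G^{\der}$ is simply connected.
\item[(c)] If $\ul T$ is a split maximal torus of $\ul G$, then $\ul T(\Ff_\ell)\to A$ is surjective.
\end{enumerate}
\end{prop}

{\em Proof.} The first assertion is \cite[Prop. 1.1]{Pe}. Let $\ul S\to\ul G^{\der}$ be the simply connected covering and $\ul Z$ its kernel. Then $\ul G(\Ff_\ell)^+$ is the image of $\ul S(\Ff_\ell)$ (cf. \cite[12.4, 12.6]{St}), and $\ul S(\Ff_\ell)$ is a product of quasi-simple groups of Lie type. This gives (a). The group in (b) embeds into $H^1(\Ff_\ell,\ul Z)$. Its order is therefore at most that of $\ul Z$, which is at most $2^{\mathrm{rank}(\ul S)}\le2^{n-1}$. Part (c) follows from the Bruhat decomposition. \hfill$\Box$

The next proposition is the argument of \cite[Thm. 3.1]{Pe}, stated for an arbitrary set of primes.

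\begin{prop}\label{crit}
Let $K$ be a field of characteristic zero and $(\rho_\ell)_{\ell\in\Ll}$ a family of $\ell$-adic representations of $\Gal(K)$ of dimension at most $n$. Let $K'/K$ be finite and let $\ell_0\in\Nn$. There is a finite Galois extension $F/K$ containing $K'$ with the following property. If $\Omega/F$ is a prosolvable Galois extension and $\Ll'$ is a set of primes such that $K_{\rho_\ell}\subset\Omega$ for all $\ell\in\Ll'$ with $\ell>\ell_0$, then $(\rho_\ell|\Gal(\Omega))_{\ell\in\Ll'}$ is group theoretically independent.
\end{prop}

{\em Proof.} We may assume that $K'/K$ is Galois and that $\ell_0\ge\max([K':K],J(n)^{n^2})$. Let $F$ be the compositum of $K'$ and the fixed fields of $\ker(\orho_p)$ for $p\le\ell_0$. By Theorem \ref{lp}, a composition factor of $\Gal(F/K)$ is cyclic, or has order at most $\ell_0$, or lies in $\Lie_p$ with $5\le p\le\ell_0$. So it lies in no $\Lie_\ell$ with $\ell>\ell_0$.

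Let $\ell\in\Ll'$. If $\ell\le\ell_0$, then $\rho_\ell(\Gal(\Omega))$ is pro-$\ell$. Suppose that $\ell>\ell_0$ and put $\Gamma=\orho_\ell(\Gal(K))$. The image of $\Gamma^+$ in $\Gamma/\orho_\ell(\Gal(F))$ is a normal subgroup of a quotient of $\Gal(F/K)$, and all its simple quotients lie in $\Lie_\ell$. Hence it is trivial, that is, $\Gamma^+\subset\orho_\ell(\Gal(F))$. Since $\Gamma^+$ is perfect and $\Omega/F$ is prosolvable, we get $\Gamma^+\subset\orho_\ell(\Gal(\Omega))$. Equality holds because $K_{\rho_\ell}\subset\Omega$. Thus $\FSQ(\rho_\ell(\Gal(\Omega)))$ is contained in $\Lie_\ell\cup\{\Zz/\ell\}$ for $\ell>\ell_0$, and in $\{\Zz/\ell\}$ for $\ell\le\ell_0$. These classes are pairwise disjoint. \hfill$\Box$

\section{The abelian quotients of the mod-$\ell$ monodromy groups}\label{modl}

In this section and the next, $K$ is a number field, $Y/K$ is a smooth projective scheme, not necessarily connected, and $I\subset\Nn$ is finite. Put $H^I(Y,\Qq_\ell)=\bigoplus_{i\in I}H^i(Y_{\ol K},\Qq_\ell)$. Let $n$ be the dimension of this space, which we assume to be positive, and let $\rho_\ell$ be the semisimplification of its dual. Neither operation changes the field $K_{\rho_\ell}$. A prime is called {\em large} if it exceeds a bound depending only on $Y$ and $I$. We shall increase this bound finitely often.

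The following theorem collects the known results that we need.

\begin{thm}\label{env}
There are a finite Galois extension $L/\Qq$ containing $K(\sqrt{-1})$, a constant $C$, a subtorus $\ul T_0$ of the diagonal torus of $\GL_{n,\Zz}$, and for every large $\ell$ a connected reductive group $\ul G_\ell\subset\GL_{n,\Ff_\ell}$, such that the following hold for all large $\ell$.
\begin{enumerate}
\item[(a)] The inertia groups of $L$ at primes not above $\ell$ are mapped to $\ell$-groups by $\orho_\ell$.
\item[(b)] At a prime of $L$ above $\ell$, every character of the inertia group occurring in $\orho_\ell\otimes\ol\Ff_\ell$ is a product of the fundamental characters of some level, with exponents in $[0,C]$.
\item[(c)] The group $\orho_\ell(\Gal(L))$ is a subgroup of $\ul G_\ell(\Ff_\ell)$ of index at most $C$.
\item[(d)] Over an algebraic closure, the maximal tori of $\ul G_\ell$, and those of the Zariski closure of $\rho_\ell(\Gal(L))$, are conjugate in $\GL_n$ to $\ul T_0$.
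\end{enumerate}
\end{thm}

{\em Proof.} Part (a) follows from de Jong's theorem (cf. \cite[6.3.2]{Be}), and (b) from \cite[Thm. 1.2]{Ca}. By \cite{De} the $\rho_\ell$ form a compatible system. For semisimple compatible systems satisfying (a) and (b), parts (c) and (d) are contained in \cite[Thms. 2.11 and 3.1]{Hu23}; see also \cite[Thm. 2.2]{DH}. All four assertions persist when $L$ is enlarged. \hfill$\Box$

We take large primes to be unramified in $L$ and greater than $\max(C,5)$. Put
$$\Delta=\Gal(L/\Qq),\qquad A_\ell=\ul G_\ell(\Ff_\ell)/\ul G_\ell(\Ff_\ell)^+,\qquad U_\ell=(\OO_L/\ell\OO_L)^\times .$$
A subgroup of index less than $\ell$ contains all elements of $\ell$-power order, so $\ul G_\ell(\Ff_\ell)^+=\orho_\ell(\Gal(L))^+$. Let $L_\ell$ be the fixed field of the kernel of $\Gal(L)\to A_\ell$. Since $\orho_\ell(\Gal(L))^+\subset\orho_\ell(\Gal(K))^+$, we have
\begin{equation}\label{incl}
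K_{\rho_\ell}\subset L_\ell .
\end{equation}
The extension $L_\ell/L$ is abelian, of degree prime to $\ell$ and unramified outside $\ell$. It therefore lies in the ray class field of $L$ modulo $\ell$. Sending $x$ to the Artin symbol of the ideal $(x)$ defines a homomorphism
$$r_\ell:U_\ell\longrightarrow\Gal(L_\ell/L)\subset A_\ell .$$
Its image has index at most $Ch_L$ in $A_\ell$, where $h_L$ is the class number of $L$.

Call a prime $v$ of $L$ {\em good} if it lies above a prime of good reduction of $Y$. By \cite{De}, the characteristic polynomial $P_v$ of $\rho_\ell(\Fr_v)$ then lies in $\Zz[t]$ and is the same for all $\ell$ prime to $v$. Here $\Fr_v$ is an arithmetic Frobenius. Each root of $P_v$ has, for some $i\in I$, absolute value $(Nv)^{i/2}$ in all complex embeddings. Let $E_v$ be the splitting field of $P_v$, and let $\Lambda_v\subset E_v^\times$ be the group generated by the roots.

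Let $d$ be the number of distinct coordinate characters of $\ul T_0$. An element of $\ul G_\ell(\Ff_\ell)$ has at most $d$ distinct eigenvalues. Letting $\ell$ tend to infinity, we see that $P_v$ has at most $d$ distinct roots. Call a good prime $v$ {\em regular} if it has exactly $d$. Regular primes exist by Theorem \ref{env}(d) and the Chebotarev theorem, because having at least $d$ distinct eigenvalues is a Zariski open condition. We define
\begin{equation}\label{defk}
k=L\cap\bigcap_{v\ \mathrm{regular}}E_v .
\end{equation}

\begin{lemm}\label{deg}
The field $k$ is Galois over $\Qq$ and totally real or CM. Its degree divides $2^gg!$, where $g=\lfloor n/2\rfloor$.
\end{lemm}

{\em Proof.} It is enough to consider one $E_v$. A root $\alpha$ of $P_v$ and all its conjugates satisfy $c(\alpha)=(Nv)^i/\alpha$ with the same $i$. Hence $c$ is central in $\Gal(E_v/\Qq)$. The non-real roots fall into pairs $\{\alpha,c(\alpha)\}$, and the irrational real roots into pairs $\{\alpha,-\alpha\}$. There are at most $g$ pairs and $\Gal(E_v/\Qq)$ permutes them. So this group embeds into $(\Zz/2)^g\rtimes S_g$. \hfill$\Box$

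Call an element of $\ul G_\ell(\Ff_\ell)$ {\em split regular} if it has $d$ distinct eigenvalues, all in $\Ff_\ell$. Part (b) of the next lemma uses an argument from \cite[Lemma 3.2]{Zy}.

\begin{lemm}\label{split}
\begin{enumerate}
\item[(a)] Let $\ell$ be large and $v\nmid\ell$ good. If $\orho_\ell(\Fr_v)$ is split regular, then $\ell$ splits completely in $E_v$.
\item[(b)] Let $v_0$ be regular. For all but finitely many $\ell$ that split completely in $E_{v_0}$, every subset $U'\subset U_\ell$ with $|U'|\ge|U_\ell|/2$ contains an element $u$ such that the coset $r_\ell(u)$ contains a split regular element.
\end{enumerate}
\end{lemm}

{\em Proof.} (a) Let $\lambda$ lie above $\ell$. The distinct roots of $P_v$ stay distinct modulo $\lambda$ and have their reductions in $\Ff_\ell$. So the decomposition group of $\lambda$ fixes each of them.

(b) After discarding finitely many $\ell$, the semisimple part $s$ of $\orho_\ell(\Fr_{v_0})$ is split regular. Let $\ul T$ be a maximal torus of $\ul G_\ell$ over $\Ff_\ell$ containing $s$. Its $d$ weight spaces are the eigenspaces of $s$, which are defined over $\Ff_\ell$. Hence $\ul T$ is split. An element of $\ul T(\Ff_\ell)$ that is not split regular is killed by a quotient of two distinct weights. These quotients form a fixed finite set of non-trivial characters of $\ul T_0$, so the proportion of such elements is $O(1/\ell)$. On the other hand $|r_\ell(U')|\ge|A_\ell|/(2Ch_L)$. By Proposition \ref{red}(c), a proportion at least $1/(2Ch_L)$ of $\ul T(\Ff_\ell)$ maps into $r_\ell(U')$. \hfill$\Box$

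\begin{lemm}\label{prescribe}
Let $\ell_1,\dots,\ell_s$ be distinct large primes. For each $j$ let $u_j\in U_{\ell_j}$, and let $g_j\in\ul G_{\ell_j}(\Ff_{\ell_j})$ be an element of the coset $r_{\ell_j}(u_j)$. Then there is a good principal prime $v=(x)$, prime to all $\ell_j$, such that $x\equiv u_j\bmod\ell_j$ and $\orho_{\ell_j}(\Fr_v)$ is conjugate to $g_j$ for all $j$.
\end{lemm}

{\em Proof.} By Proposition \ref{red}(a), the commutator subgroup of $\orho_{\ell_j}(\Gal(L))$ is $\ul G_{\ell_j}(\Ff_{\ell_j})^+$, and no two of these groups have a common simple quotient. By \cite[Lemme 2]{Se13} the map $\Gal(L_{\ab})\to\prod_j\ul G_{\ell_j}(\Ff_{\ell_j})^+$ is therefore surjective.

Choose $x_0\in\OO_L$ with $x_0\equiv u_j\bmod\ell_j$ for all $j$. Choose $\gamma\in\Gal(L)$ acting on the ray class field $R$ modulo $\ell_1\cdots\ell_s$ as the Artin symbol of $(x_0)$. Then $\orho_{\ell_j}(\gamma)$ lies in the coset $r_{\ell_j}(u_j)$. After multiplying $\gamma$ by an element of $\Gal(L_{\ab})$ we have $\orho_{\ell_j}(\gamma)=g_j$ for all $j$. Now apply the Chebotarev theorem to $\gamma$ and the compositum of $R$ with the fixed fields of the $\ker(\orho_{\ell_j})$. \hfill$\Box$

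The following definition encodes the symmetries of Weil numbers in $k$.

\begin{defi}\label{adm}
Let $\Theta\subset\Zz[\Delta]$ consist of the elements $\delta-1$ with $\delta\in\Gal(L/k)$ and the elements $(\delta-1)(1+c)$ with $\delta\in\Delta$. We call $b\in\Zz[\Delta]$ {\em admissible modulo $m$} if $\theta b\in m\Zz[\Delta]$ for all $\theta\in\Theta$. Let $U_\ell^0$ be the subgroup of $U_\ell$ generated by all $\theta(u)$ with $\theta\in\Theta$ and $u\in U_\ell$. The {\em defect} at $\ell$ is the group $D_\ell=r_\ell(U_\ell^0)$.
\end{defi}

If $b$ is admissible modulo $m$, then also
\begin{equation}\label{right}
b\theta\in m\Zz[\Delta]\quad\text{for all }\theta\in\Theta .
\end{equation}
Indeed, admissibility says that $b_\sigma \bmod m$ depends only on $\sigma|k$ and that $b_\sigma+b_{c\sigma}\bmod m$ does not depend on $\sigma$. Since $k/\Qq$ is Galois and $c$ is central in $\Gal(k/\Qq)$, these conditions are the same on the left and on the right.

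Failure of admissibility can be detected by the Frobenius eigenvalues at a single prime.

\begin{lemm}\label{key}
Let $m\ge1$ and suppose that $b\in\Zz[\Delta]$ is not admissible modulo $m$. Let $M\supset L$ be a number field and $\ell_1$ a large prime. Then there is a good principal prime $v=(x)$, prime to $\ell_1$, such that
$$\orho_{\ell_1}(\Fr_v)=1\qquad\text{and}\qquad b(x)\notin\Lambda_v\cdot(ME_v)^{\times m}.$$
\end{lemm}

{\em Proof.} By (\ref{defk}), the group $\Gal(L/k)$ is generated by the groups $\Gal(L/L\cap E_{v_0})$ with $v_0$ regular. So we are in one of two cases.
\begin{enumerate}
\item[(i)] $(\delta-1)b\notin m\Zz[\Delta]$ for some regular $v_0$ and some $\delta\in\Gal(L/L\cap E_{v_0})$.
\item[(ii)] $(\delta-1)(1+c)b\notin m\Zz[\Delta]$ for some $\delta\in\Delta$. In this case let $v_0$ be any regular prime.
\end{enumerate}
We may enlarge $M$ so that it is Galois over $\Qq$ and contains $E_{v_0}(\mu_m)$.

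We first choose a large prime $\ell_2\ne\ell_1$ that splits completely in $E_{v_0}$ and satisfies Lemma \ref{split}(b), and an element $\theta\in\Zz[\Gal(\Qq)]$. In case (i), $\delta$ extends to an element of $\Gal(M/E_{v_0})$. We choose $\ell_2$ such that a Frobenius $\phi_2$ at a prime above $\ell_2$ induces this element, and put $\theta=\phi_2-1$. In case (ii), we take any such $\ell_2$, lift $\delta$ to $\Gal(\Qq)$ and put $\theta=(\delta-1)(1+c)$. In both cases $\theta b\notin m\Zz[\Delta]$.

Next choose a large prime $\ell_3\ne\ell_1,\ell_2$ that splits completely in $M$ and satisfies Lemma \ref{split}(b), and a prime $\lambda_3$ above it. Then $m$ divides $\ell_3-1$, and $u\mapsto(\sigma(u)\bmod\lambda_3)_\sigma$ identifies $U_{\ell_3}$ with $(\Ff_{\ell_3}^\times)^\Delta$. Hence the homomorphism
$$U_{\ell_3}\longrightarrow\Ff_{\ell_3}^\times/\Ff_{\ell_3}^{\times m},\qquad u\mapsto(\theta b)(u)\bmod\lambda_3,$$
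is non-trivial, and the complement $U'$ of its kernel contains at least half of $U_{\ell_3}$.

By Lemmas \ref{split}(b) and \ref{prescribe} there is a good prime $v=(x)$, prime to $\ell_1\ell_2\ell_3$, such that $\orho_{\ell_1}(\Fr_v)=1$, the elements $\orho_{\ell_2}(\Fr_v)$ and $\orho_{\ell_3}(\Fr_v)$ are split regular, and $x\bmod\ell_3$ lies in $U'$. By Lemma \ref{split}(a), both $\ell_2$ and $\ell_3$ split completely in $E_v$.

The element $\theta$ kills $\Lambda_v$. In case (i) this holds because $\phi_2$ fixes $E_v$. In case (ii) it holds because $\alpha\, c(\alpha)\in\Qq$ for all $\alpha\in\Lambda_v$. The field $ME_v$ is Galois over $\Qq$. So if $b(x)$ were in $\Lambda_v\cdot(ME_v)^{\times m}$, then $(\theta b)(x)$ would be an $m$-th power in $ME_v$. As $\ell_3$ splits completely in $ME_v$, its reduction modulo $\lambda_3$ would lie in $\Ff_{\ell_3}^{\times m}$. This contradicts the choice of $x$. \hfill$\Box$

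\section{Descent to a CM field}\label{descent}

We now show that the defect is bounded and almost always trivial, and we draw the consequences for the fields $L_\ell$.

Let $\ell$ be large, $\lambda$ a prime of $\ol\Zz$ above $\ell$, and $\phi$ a Frobenius at $\lambda$. For $a\in\Zz[\Delta]$ put
$$\chi_{a,\lambda}:U_\ell\to\ol\Ff_\ell^\times,\qquad u\mapsto a(u)\bmod\lambda .$$
Every character $U_\ell\to\ol\Ff_\ell^\times$ has this form, and
\begin{equation}\label{chars}
\chi_{a,\lambda}=1\iff a\in(\ell-\phi)\Zz[\Delta].
\end{equation}
Indeed, the factors $\Ff_{\ell^f}^\times$ of $U_\ell$ correspond to the cosets $\langle\phi\rangle\sigma$ in $\Delta$, and the character group of one factor is $\Zz/(\ell^f-1)=\Zz[t]/(t^f-1,\ell-t)$. Note also that $\chi_{a,\lambda}\circ\theta=\chi_{a\theta,\lambda}$.

The algebraic characters of $\ul G_\ell$ are treated by the method of \cite{Se72}.

\begin{prop}\label{torus}
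For all large $\ell$, the group $D_\ell$ lies in the image of $\ul G_\ell^{\der}(\Ff_\ell)$ in $A_\ell$.
\end{prop}

{\em Proof.} In this proof ``bounded'' means bounded independently of $\ell$. The character group of $\ul G_\ell$ over $\ol\Ff_\ell$ is the group of Weyl invariants in the character group of a maximal torus, which we identify with that of $\ul T_0$. The Weyl group permutes the coordinate characters, and these generate the lattice, so there are only finitely many possibilities for its action. Hence the character group of $\ul G_\ell$ has generators $\xi$ with the following property: for every $g\in\ul G_\ell(\ol\Ff_\ell)$, the value $\xi(g)$ is a monomial with bounded exponents in the eigenvalues of $g$. Each $\xi$ induces a character of $A_\ell$, and their common kernel is $\ul G_\ell^{\der}$. It suffices to show that $\xi(D_\ell)=1$ for these generators.

Let $w$ be a prime of $L$ above $\ell$, of residue degree $f$. Evaluate $\xi\circ\orho_\ell$ on a lift of a topological generator of the tame inertia group at $w$. By Theorem \ref{env}(b), the restriction of $\xi\circ\orho_\ell$ to inertia is $\prod_{j\in\Zz/f'}\omega^{e_j\ell^j}$, where $\omega$ is a fundamental character of a level $f'$ divisible by $f$ and the $e_j\in\Zz$ are bounded. This character extends to $\Gal(L)$, so it equals its $\ell^f$-th power. For large $\ell$ this forces $e_{j+f}=e_j$. It is thus a product of fundamental characters of level $f$ with bounded exponents. By local class field theory these correspond, up to inversion, to the embeddings of $\OO_L/w$ into $\ol\Ff_\ell$ (cf. \cite[\S1]{Se72}). We conclude that $\xi\circ r_\ell=\chi_{a,\lambda}$, where $a$ lies in a finite subset of $\Zz[\Delta]$ independent of $\ell$.

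After discarding finitely many $\ell$, each $a$ that occurs does so for infinitely many $\ell$. Fix such an $a$ and let $v=(x)$ be any good principal prime. For infinitely many $\ell$, the number $a(x)$ reduces to $\xi(\orho_\ell(\Fr_v))$ modulo $\lambda$, and so is congruent to a member of a fixed finite subset of $\Lambda_v$. Hence $a(x)\in\Lambda_v$. By Lemma \ref{key}, $a$ is admissible modulo every $m$. By (\ref{right}) we get $a\theta=0$ for all $\theta\in\Theta$, and therefore $\xi(D_\ell)=1$. \hfill$\Box$

To reach the remaining characters of $A_\ell$ we need a way of recognizing $m$-th powers that does not refer to the root datum of $\ul G_\ell$.

\begin{lemm}\label{roots}
Let $v$ be good, let $m\ge1$, and let $h:\Lambda_v\to\ol\Qq^\times$ be a homomorphism with $h(\alpha)^m=\alpha$ for all $\alpha$. The following holds for all but finitely many $\ell$. If a Frobenius $\phi$ at a prime $\lambda$ above $\ell$ satisfies $\phi\circ h=h\circ\phi$, then the class of $\orho_\ell(\Fr_v)$ lies in $A_\ell^m$.
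\end{lemm}

{\em Proof.} The torus $\ul T_0$ is defined by finitely many monomial equations. We discard finitely many $\ell$ so that two conditions hold. First, distinct roots of $P_v$ stay distinct modulo $\lambda$. Second, if an ordering $(\alpha_1,\dots,\alpha_n)$ of the roots satisfies the equations of $\ul T_0$ modulo $\lambda$, then it satisfies them in $\ol\Qq$. A bar denotes reduction modulo $\lambda$.

The semisimple part $s$ of $\orho_\ell(\Fr_v)$ has the same class in $A_\ell$ as $\orho_\ell(\Fr_v)$. Let $s'\in\GL_n(\ol\Ff_\ell)$ act as $\ol{h(\alpha)}$ on the $\ol\alpha$-eigenspace of $s$, for every root $\alpha$. Then $(s')^m=s$.

Choose a maximal torus of $\ul G_\ell$ containing $s$, and a basis over $\ol\Ff_\ell$ in which this torus is $\ul T_0$. In this basis $s=\mathrm{diag}(\ol\alpha_1,\dots,\ol\alpha_n)$ for some ordering of the roots. So $(\alpha_i)_i\in\ul T_0(\ol\Qq)$. Since $h$ is a homomorphism, also $(h(\alpha_i))_i\in\ul T_0(\ol\Qq)$. Hence $s'\in\ul G_\ell(\ol\Ff_\ell)$.

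Finally, the Frobenius map of $\Ff_\ell^n\otimes\ol\Ff_\ell$ sends the $\ol\alpha$-eigenspace of $s$ to the $\ol{\phi(\alpha)}$-eigenspace, and $\ol{h(\alpha)}{}^{\,\ell}=\ol{h(\phi(\alpha))}$ by hypothesis. So $s'$ commutes with this map, and $s'\in\ul G_\ell(\Ff_\ell)$. \hfill$\Box$

\begin{prop}\label{kummer}
For every $m\ge1$, the set of large primes $\ell$ with $D_\ell\not\subset A_\ell^m$ has density zero.
\end{prop}

{\em Proof.} Suppose that this set has positive upper density. We consider only large primes $\ell$ that do not divide $m$.

{\em Step 1: a power residue symbol.} For $\ell$ in our set choose $\lambda$ above $\ell$, a Frobenius $\phi$ at $\lambda$, and a character $\psi:A_\ell/A_\ell^m\to\ol\Ff_\ell^\times$ that is non-trivial on $D_\ell$. Write $\psi\circ r_\ell=\chi_{a,\lambda}$. By (\ref{chars}),
$$ma=(\ell-\phi)b\quad\text{for some }b\in\Zz[\Delta].$$
Changing $a$ by an element of $(\ell-\phi)\Zz[\Delta]$, we may assume that the coefficients of $b$ lie in $[0,m)$. If $b$ were admissible modulo $m$, then (\ref{right}) would give $a\theta\in(\ell-\phi)\Zz[\Delta]$ for all $\theta\in\Theta$, and so $\psi(D_\ell)=1$. Thus $b$ is not admissible modulo $m$.

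There are finitely many possibilities for $b$ and for $\phi_0=\phi|L(\mu_m)$. Fix a pair $(b,\phi_0)$ that occurs for a set of primes of upper density $\eta>0$. The element $\phi_0$ determines $\ell$ modulo $m$. Let $\epsilon$ be an integer in this residue class. Then $(\phi_0-\epsilon)b=mb'$ with $b'\in\Zz[\Delta]$ independent of $\ell$, and $a$ is equal to
$$a_\ell:=\frac{\ell-\epsilon}{m}\,b-b'.$$
Let $\mathcal P$ be the set of all triples $(\ell,\lambda,\phi)$ such that $\lambda$ lies above $\ell$, $\phi$ is a Frobenius at $\lambda$ extending $\phi_0$, and $\chi_{a_\ell,\lambda}$ is trivial on $r_\ell^{-1}(A_\ell^m)$. The primes occurring in $\mathcal P$ have upper density at least $\eta$.

Let $(\ell,\lambda,\phi)\in\mathcal P$, let $x\in\OO_L$ be prime to $\ell$, and let $y^m=b(x)$. We claim that
\begin{equation}\label{symbol}
r_\ell(x)\in A_\ell^m\quad\Longrightarrow\quad\phi(y)=y^\epsilon\, b'(x).
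\end{equation}
The number $\zeta=\phi(y)/(y^\epsilon b'(x))$ satisfies $\zeta^m=1$, by the definition of $b'$. Modulo $\lambda$ we have $\zeta\equiv y^{\ell-\epsilon}/b'(x)=a_\ell(x)\equiv1$. As $\ell\nmid m$, this gives $\zeta=1$.

{\em Step 2: the Frobenius elements almost fill a coset.} Let $Z_t\subset\Gal(\Qq)$ be the closure of the set of all $\phi$ with $(\ell,\lambda,\phi)\in\mathcal P$ and $\ell\ge t$. Put $Z=\bigcap_tZ_t$. The condition on $\chi_{a_\ell,\lambda}$ depends only on $\lambda\cap\OO_L$. Hence $Z$ is stable under conjugation by $\Gal(L(\mu_m))$.

Let $\vol$ be the Haar probability measure on $\Gal(\Qq)$, and let $N$ be an open normal subgroup. By compactness $Z_t\subset ZN$ for some $t$. The set $ZN$ has at most $[L(\mu_m):\Qq]$ conjugates, so the Chebotarev theorem gives
$$[L(\mu_m):\Qq]\cdot\vol(ZN)\ge\eta .$$
Since $Z$ is closed, $\vol(Z)=\inf_N\vol(ZN)>0$. Put $Q=n!\,m^{n+1}$. We can then choose a finite Galois extension $M/\Qq$ containing $L(\mu_m)$ such that $N=\Gal(M)$ satisfies $\vol(Z)>(1-1/Q)\vol(ZN)$. Some coset $\sigma_0N$ then has $\vol(\sigma_0N\smallsetminus Z)<\vol(N)/Q$. It follows that
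\begin{equation}\label{meets}
\sigma\Gal(M')\cap Z\ne\emptyset\quad\text{for all }\sigma\in\sigma_0N\text{ and all }M'/M\text{ with }[M':M]\le Q .
\end{equation}

{\em Step 3: Kummer theory.} Choose a large prime $\ell_1\nmid m$, a prime $\lambda_1$ above it and a Frobenius $\phi_1$ at $\lambda_1$ with $\phi_1\in\sigma_0N$. Let $v=(x)$ be given by Lemma \ref{key} for $b$, $m$, $M$ and $\ell_1$. Since $\orho_{\ell_1}(\Fr_v)=1$, every $\alpha\in\Lambda_v$ is congruent to $1$ modulo $\lambda_1$. Let $h(\alpha)$ be the unique $m$-th root of $\alpha$ that is congruent to $1$ modulo $\lambda_1$. By uniqueness, $h$ is a homomorphism and $\phi_1\circ h=h\circ\phi_1$. Choose $y$ with $y^m=b(x)$ and put
$$M_1=ME_v,\qquad M_2=M_1(h(\Lambda_v)),\qquad M_3=M_2(y).$$
Then $[M_3:M]\le n!\cdot m^n\cdot m=Q$.

Let $\tau\in\Gal(M_2)$. By (\ref{meets}), the open set $\phi_1\tau\Gal(M_3)$ contains elements $\phi$ with $(\ell,\lambda,\phi)\in\mathcal P$ and $\ell$ arbitrarily large. Such a $\phi$ agrees with $\phi_1$ on $M_2$, so it commutes with $h$. If $\ell$ is big enough, Lemma \ref{roots} gives $r_\ell(x)\in A_\ell^m$. By (\ref{symbol}),
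$$\phi_1\tau(y)=\phi(y)=y^\epsilon\,b'(x).$$
The right hand side does not depend on $\tau$. Hence $y\in M_2$. As $\mu_m\subset M_1$, Kummer theory yields $b(x)\in\Lambda_v\cdot M_1^{\times m}$. This contradicts the choice of $v$. \hfill$\Box$

\begin{thm}\label{defect}
We have $|D_\ell|\le2^{n-1}$ for all large $\ell$, and $D_\ell=1$ for a set of primes of density one.
\end{thm}

{\em Proof.} The bound follows from Propositions \ref{torus} and \ref{red}(b). Let $j\ge1$ and $m=((2^{n-1})!)^{nj}$. Suppose that $1\ne D_\ell\subset A_\ell^m$. Then $A_\ell$ contains an $m$-th power of prime order $p\le2^{n-1}$, so $p^{nj}$ divides $|A_\ell|$. Now $|A_\ell|$ divides the part of $|\GL_n(\Ff_\ell)|$ prime to $\ell$, which divides $(\ell^{n!}-1)^n$. Hence $\ell^{n!}\equiv1\bmod p^j$. This confines $\ell$ to at most $2\cdot n!$ classes modulo $p^j$. By Proposition \ref{kummer}, the primes with $D_\ell\ne1$ therefore have upper density at most
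$$\sum_{p\le2^{n-1}}\frac{2\cdot n!}{p^{j-1}(p-1)} .$$
This tends to $0$ as $j\to\infty$. \hfill$\Box$

We shall use the theorem of Shimura and Taniyama in the following form (cf. \cite[\S7, Thms. 10--12]{ST}). Let $E$ be a CM field and $\Phi$ a CM type of $E$. There is an abelian variety $B_\Phi$ of type $(E,\Phi)$ with an action of $\OO_E$. Let $M$ be a number field over which $B_\Phi$ and this action are defined, and let $E\subset E'\subset M$ with $E'/\Qq$ Galois. Put
$$\Psi=\sum_{\sigma\in\Gal(E'/\Qq),\ \sigma^{-1}|E\,\in\,\Phi}\sigma\qquad\text{and}\qquad N_\Phi=\Psi\circ N_{M/E'}.$$
Then there is an integer $\mathfrak f\ge1$ with the following two properties.
\begin{enumerate}
\item[(CM1)] If $w=(z)$ is a prime of $M$ with $z\equiv1\bmod\mathfrak f$ and $w\nmid\ell$, then $\Fr_w$ acts on $T_\ell(B_\Phi)$, which is a free $\OO_E\otimes\Zz_\ell$-module of rank one, as $N_\Phi(z)$.
\item[(CM2)] If $\ell\nmid\mathfrak f$, then the Artin symbol of an idele $u\in(\OO_M\otimes\Zz_\ell)^\times$ acts on $T_\ell(B_\Phi)$ as $N_\Phi(u)^{-1}$.
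\end{enumerate}

By Lemma \ref{deg}, $E=k(\sqrt{-1})$ is a CM field that is Galois over $\Qq$, and it is contained in $L$. We define $B=\prod_\Phi B_\Phi$, the product over all CM types of this field.

\begin{prop}\label{fields}
There is a number field $L'\supset L$ over which $B$ is defined, such that the following hold for all large $\ell$.
\begin{enumerate}
\item[(a)] If $D_\ell=1$, then $L_\ell\subset k_{\ab}L'$.
\item[(b)] The group $\Gal(L_\ell L'(B[\ell])/L'(B[\ell]))$ embeds into $D_\ell$.
\end{enumerate}
\end{prop}

{\em Proof.} Both assertions persist when $L'$ is enlarged, so we may choose $L'$ separately for each. We use the following fact. If $k_2/k_1$ is a Galois extension of subfields of $L$, then the norm $(\OO_{k_2}/\ell)^\times\to(\OO_{k_1}/\ell)^\times$ is surjective, and its kernel is generated by the elements $(\delta-1)(u)$ with $\delta\in\Gal(k_2/k_1)$. As $\ell$ is unramified, this follows from Shapiro's lemma and the corresponding fact for finite fields. In particular, the kernels of $N_{L/k}$ and $N_{L/E}$ on $U_\ell$ lie in $U_\ell^0$.

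(a) By a theorem of Chevalley \cite[Thm. 1]{Ch} there is an integer $\mathfrak m\ge1$ such that every unit of $k$ congruent to $1$ modulo $\mathfrak m$ is the $[L:k]$-th power of a unit of $k$. Let $L'$ be the ray class field of $L$ modulo $\mathfrak m$, and $R$ the ray class field of $k$ modulo $\ell\mathfrak m$.

Let $v\nmid\ell\mathfrak m$ be a prime of $L$ that splits completely in $RL'$. Then $v=(x)$ with $x\equiv1\bmod\mathfrak m$, and $N_{L/k}(v)=(y)$ with $y\equiv1\bmod\ell\mathfrak m$. The unit $N_{L/k}(x)/y$ is congruent to $1$ modulo $\mathfrak m$, so it equals $N_{L/k}(\varepsilon)$ for some $\varepsilon\in\OO_k^\times$. The generator $x/\varepsilon$ of $v$ has norm $y$, so its class in $U_\ell$ lies in $U_\ell^0$. If $D_\ell=1$, then $v$ therefore splits completely in $L_\ell$. By the Chebotarev theorem $L_\ell\subset RL'$.

(b) Let $M\supset L$ and $\mathfrak f$ be as in (CM1) for all $\Phi$ simultaneously, with $E'=E$. Let $L'$ be the ray class field of $M$ modulo $\mathfrak f$. Every element of $\Gal(L_\ell L'(B[\ell])/L'(B[\ell]))$ is the Frobenius of a prime $w\nmid\ell\mathfrak f$ of $M$ that splits completely in $L'(B[\ell])$. Then $w=(z)$ with $z\equiv1\bmod\mathfrak f$. Our element acts on $L_\ell$ as $r_\ell(x)$, where $x\in U_\ell$ is the class of $N_{M/L}(z)$. It suffices to prove that $x\in U_\ell^0$.

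Put $y=N_{L/E}(x)\in(\OO_E/\ell)^\times$. Since $c$ is central in $\Gal(E/\Qq)$, inversion permutes the CM types. So (CM1) gives $\prod_{\sigma\in\Phi}\sigma(y)=1$ for every CM type $\Phi$. Comparing two types that differ only in the pair $\{1,c\}$, we get $c(y)=y$. Thus $y\in(\OO_{E_0}/\ell)^\times$, where $E_0$ is the maximal totally real subfield of $E$, and $N_{E_0/\Qq}(y)=1$. By the fact above there are $u_\delta\in U_\ell$ with
$$y=\prod_{\delta\in\Delta}(\delta-1)\bigl(N_{L/E_0}(u_\delta)\bigr)=N_{L/E}\Bigl(\prod_{\delta\in\Delta}\bigl((\delta-1)(1+c)\bigr)(u_\delta)\Bigr).$$
Hence $x\in U_\ell^0\cdot\ker(N_{L/E})=U_\ell^0$. \hfill$\Box$

\section{Independence results}

In this section $K$ is a finitely generated field of characteristic zero. Two lemmas reduce us to the setting of Sections \ref{modl} and \ref{descent}. The first is a standard d\'evissage.

\begin{lemm}\label{devissage}
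Let $X/K$ be a separated scheme of finite type. There is a smooth projective scheme $Y/K$ such that, for every $\ell$, all composition factors of the $\Gal(K)$-modules $H^*(X_{\ol K},\Qq_\ell)$ and $H^*_c(X_{\ol K},\Qq_\ell)$ occur in $H^*(Y_{\ol K},\Qq_\ell)$.
\end{lemm}

{\em Proof.} We may assume that $X$ is reduced. We omit $\ol K$ and $\Qq_\ell$ from the notation and take disjoint unions of the schemes $Y$ that arise. Let $U\subset X$ be smooth, affine, open and dense. By resolution of singularities, $U$ is dense and open in a smooth projective scheme $U'$. The exact sequences
$$H^q_c(U)\to H^q_c(X)\to H^q_c(X\smallsetminus U),\qquad H^{q-1}_c(U'\smallsetminus U)\to H^q_c(U)\to H^q(U')$$
and induction on the dimension prove the assertion for $H_c^*$, with $\dim Y\le\dim X$.

If $X$ is smooth and connected of dimension $e$, then $H^q(X)\cong H^{2e-q}_c(X)^\vee(-e)$. For $Y$ smooth, projective and connected of dimension $e'\le e$, the module $H^i(Y)^\vee(-e)\cong H^{2e'-i}(Y)(e'-e)$ is a summand of $H^*(Y\times\mathbb P^e)$. This settles $H^*$ for smooth $X$.

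In general let $X'\to X$ be a resolution of singularities that is an isomorphism outside a nowhere dense closed subset $W$, and let $W'$ be the preimage of $W$. Proper base change gives an exact sequence $H^{q-1}(W')\to H^q(X)\to H^q(X')\oplus H^q(W)$. We conclude by induction on the dimension. \hfill$\Box$

The second lemma is the specialization argument of \cite[Prop. 2.3]{Pe}.

\begin{lemm}\label{special}
Let $Y/K$ be smooth and projective, $I\subset\Nn$ finite, and $\eta_\ell$ the representation of $\Gal(K)$ on $H^I(Y,\Qq_\ell)$. There are a finite extension $K'/K$, a number field $K_0$ and a smooth projective scheme $Y_0/K_0$ with the same Betti numbers as $Y$, such that the representations $\eta_{0,\ell}$ of $\Gal(K_0)$ on $H^I(Y_0,\Qq_\ell)$ satisfy $K_{\eta_\ell}\subset K'\cdot(K_0)_{\eta_{0,\ell}}$ for all $\ell$.
\end{lemm}

{\em Proof.} Extend $Y$ to a smooth projective scheme over a smooth connected $\Qq$-variety $S$ with function field $K$. All $\eta_\ell$ factor through $\pi_1(S)$. Let $\Gamma_\ell$ be the image of $\eta_\ell$, and let $\Pi$ be the kernel of $\pi_1(S)\to\Gal(\Qq)$. By Theorem \ref{lp}, the finite groups $\Gamma_\ell/\Gamma_\ell^+$ have abelian normal subgroups of bounded index. Under this hypothesis, \cite[Prop. 2.2]{GP} provides an open normal subgroup $V\subset\pi_1(S)$ with $\eta_\ell(V\cap\Pi)\subset\Gamma_\ell^+$ for all $\ell$.

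Let $S'\to S$ be the cover corresponding to $V$, and $K'$ its function field. Let $H\subset V$ be a decomposition group of a closed point of $S'$. It maps isomorphically onto $\Gal(K_0)\subset\Gal(\Qq)$, where $K_0$ is a copy of the residue field. Let $Y_0$ be the fibre at this point. By smooth and proper base change, $\eta_\ell|H$ is identified with $\eta_{0,\ell}$.

Let $\gamma\in\Gal(K'\cdot(K_0)_{\eta_{0,\ell}})$. Its image in $V$ can be written as $\gamma_1\gamma_2$, where $\gamma_2\in H$ has the same image in $\Gal(\Qq)$ as $\gamma$, and $\gamma_1\in V\cap\Pi$. Then $\eta_\ell(\gamma_1)\in\Gamma_\ell^+$ and $\eta_\ell(\gamma_2)\in\eta_\ell(H)^+\subset\Gamma_\ell^+$. So $\gamma$ fixes $K_{\eta_\ell}$. \hfill$\Box$

Now let $X$, $q$ and $\rho_\ell$ be as in the Main Theorem. The dimension of $\rho_\ell$ is independent of $\ell$, by comparison with singular cohomology, and we may assume that it is positive. If $X$ is smooth and projective, take $Y=X$ and $I=\{q\}$. Otherwise take $Y$ from Lemma \ref{devissage} and $I=\{0,\dots,2\dim Y\}$. Choose $K'$ and $Y_0/K_0$ by Lemma \ref{special}. Let $L_\ell$, $D_\ell$, $k$, $B$ and $L'$ be the objects attached to $(Y_0,I)$ in Sections \ref{modl} and \ref{descent}. Let $k_1$ be the Galois closure of $L'$ over $\Qq$, and put
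$$\Ll_0=\Ll\smallsetminus\{\ell\text{ large}:D_\ell\ne1\}.$$

\begin{thm}\label{final}
The set $\Ll_0$ has density one. There is a finite Galois extension $F/K$ containing $k_1$ such that the following hold for every prosolvable Galois extension $\Omega/F$.
\begin{enumerate}
\item[(a)] If $\Omega$ contains $k_{\ab}$, or contains $F(B[\ell])$ for all $\ell\in\Ll_0$, then $(\rho_\ell|\Gal(\Omega))_{\ell\in\Ll_0}$ is group theoretically independent.
\item[(b)] If $\Omega$ contains $L_\ell$ for all large $\ell$, then $(\rho_\ell|\Gal(\Omega))_{\ell\in\Ll}$ is group theoretically independent.
\end{enumerate}
The Main Theorem holds with these $F$, $B$, $k$, $k_1$ and $\Ll_0$.
\end{thm}

{\em Proof.} The density statement is Theorem \ref{defect}. Every composition factor of $\rho_\ell$ occurs in $\eta_\ell$. Hence $\ker(\ol\eta_\ell)\subset\ker(\orho_\ell)$ and $K_{\rho_\ell}\subset K_{\eta_\ell}$. Lemma \ref{special} and (\ref{incl}) now give
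$$K_{\rho_\ell}\subset K'L_\ell\quad\text{for all large }\ell .$$
Let $F$ be the field given by Proposition \ref{crit} for the extension $k_1K'/K$ and for a bound $\ell_0$ beyond which all primes are large. Then (b) is immediate. In the situation of (a), Proposition \ref{fields} shows that $L_\ell\subset\Omega$ for all large $\ell\in\Ll_0$. This proves (a).

The fields $F(B_{\tor})$ and $k_{\ab}F$ are abelian over $F$, so part (a) of the Main Theorem follows. For part (b), let $\Omega$ be the compositum of $F(B_{\tor})$ and all $L_\ell$ with $\ell$ large. It lies in $(k_1)_{\ab}F$. By Proposition \ref{fields}(b) and Theorem \ref{defect}, the exponent of $\Gal(\Omega/F(B_{\tor}))$ divides $(2^{n-1})!$, where $n=\dim H^I(Y,\Qq_\ell)$. Each of $\Omega$, $(k_1)_{\ab}F$ and $(k_1)_{\ab}^\dagger F$ is abelian over $F$ and contains all these $L_\ell$, so (b) applies. If $X$ is smooth and projective, then $n$ is its $q$-th Betti number. Part (c) thus follows from Lemma \ref{deg} and the definition of $B$. \hfill$\Box$

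\begin{coro}\label{cyc}
Let $X$ be smooth and projective over a number field $K$, and let $w_1,\dots,w_s$ be primes of good reduction. Assume that for each $w_j$ the Frobenius eigenvalues on $H^q(X_{\ol K},\Qq_\ell)$ are simple, and that no quotient of two different ones is a root of unity. Assume also that the splitting fields of the $s$ characteristic polynomials have intersection $\Qq$. Then there are a finite Galois extension $F/K$ and a set $\Ll_0$ of density one such that $(\rho_\ell|\Gal(F(\mu_\infty)))_{\ell\in\Ll_0}$ is group theoretically independent.
\end{coro}

{\em Proof.} Here we can take $Y_0=X$. If $v$ is a prime of $L$ above $w_j$, then the roots of $P_v$ are the $f$-th powers of the eigenvalues at $w_j$, for some $f\geq 1$. They are simple, so $v$ is regular, and $E_v$ lies in the $j$-th splitting field. By (\ref{defk}) we get $k=\Qq$, and $\Qq_{\ab}=\Qq(\mu_\infty)$. \hfill$\Box$

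\begin{rema}\label{open}
{\em By Propositions \ref{torus} and \ref{red}(b), we have $\Ll_0=\Ll$ whenever $\ul G_\ell^{\der}$ is simply connected for all large $\ell$. We expect that one can always take $\Ll_0=\Ll$, but we cannot prove it. Step 2 of the proof of Proposition \ref{kummer} needs a set of primes of positive upper density. It does not exclude a thin infinite set of primes for which $\ul G_\ell$ has the expected rank but a larger fundamental group than expected. A similar restriction to density one appears in Larsen's maximality theorem \cite{La}.}
\end{rema}

\appendix
\section{Appendix: Optimality of the degree bound}\label{app}

We refine the counterexample of \cite[Appendix A]{Pe} to show that the bound $2^gg!$ in the Main Theorem cannot be lowered.

Let $g\ge1$ and let $E_0$ be a totally real field of degree $g$ whose Galois closure has group $S_g$. Let $p$ split completely in $E_0$. Choose a totally positive $\beta\in E_0$ with valuation $1$ at one prime above $p$ and $0$ at the others. The $g$ conjugates of $-\beta$ are independent modulo squares in the Galois closure of $E_0$. So $E=E_0(\sqrt{-\beta})$ is a CM field whose Galois closure $\widetilde E$ has group $(\Zz/2)^g\rtimes S_g$. This group acts faithfully and transitively on the CM types of $E$.

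Let $X=B_\Phi$ for a CM type $\Phi$ of $E$, over a number field $K$ over which the action of $\OO_E$ is defined. Let $\rho_\ell$ be the representation on $H^1(X_{\ol K},\Qq_\ell)$. It has dimension $2g$ and abelian image.

\begin{thm}
Let $F/K$ be finite, $k/\Qq$ finite Galois, and $\Ll_0$ a set of primes of density one. If $(\rho_\ell|\Gal(k_{\ab}F))_{\ell\in\Ll_0}$ is group theoretically independent, then $\widetilde E\subset k$. In particular $2^gg!$ divides $[k:\Qq]$.
\end{thm}

{\em Proof.} Suppose that $\widetilde E\not\subset k$. Let $M/\Qq$ be a finite Galois extension containing $F$, $k$ and $E$, and define $\Psi$ as in Section \ref{descent} with $E'=M$. The normal subgroup $\Gal(M/k)$ moves some CM type, and by transitivity it moves $\Phi$. So there is $\delta\in\Gal(M/k)$ with $\Psi\delta\ne\Psi$. The element $\Psi(\delta-1)$ then has a coefficient equal to $\pm1$.

Let $\ell\nmid2\mathfrak f$ split completely in $M$. Let $u\in(\OO_M\otimes\Zz_\ell)^\times$ have one component equal to $-1$ and all others equal to $1$. The idele $(\delta-1)(u)$ has norm $1$ in $k$, so its Artin symbol fixes $k_{\ab}M$. By (CM2) this symbol acts on $T_\ell(X)$ as the inverse of $(\Psi(\delta-1))(u)$, which has order $2$. Hence the abelian group $\rho_\ell(\Gal(k_{\ab}F))$ has $\Zz/2$ as a quotient. This happens for infinitely many $\ell\in\Ll_0$, a contradiction. \hfill$\Box$

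\end{document}
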